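\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Salem numbers with negative trace]{A Quadratic Bound for the Degree of Salem Numbers with Negative Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
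\subjclass[2020]{Primary 11R06; Secondary 11C08, 11N37}
\keywords{Salem numbers, negative trace, circular interlacing, cyclotomic polynomials, logarithmic energy}

\begin{document}

\begin{abstract}
Let $D(T)$ be the least degree of a Salem number of trace at most $-T$. We prove that $(\frac12-o(1))T^2/\log T\le D(T)\le 10T^2$ for large $T$. This removes the factor $\log T$ from the upper bound of Roy and Yatsyna, and improves the constant in their lower bound. More precisely, for every large even $N$, each integer $t\ge-\sqrt{N/10}$ is the trace of a Salem number of degree $N$. We also show that the order $T^2$ is optimal for the polynomials given by the interlacing construction of McKee and Smyth.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic integer $\tau>1$ is a \emph{Salem number} if its conjugates are $\tau$, $1/\tau$ and a non-empty set of points on the unit circle. Its minimal polynomial is called a \emph{Salem polynomial} and has even degree. We refer to \cite{Smy15} for background.

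The trace of $\tau$ can be negative only if the conjugates on the circle lean to the left strongly enough to outweigh $\tau+1/\tau$. Smyth \cite{Smy00} found Salem numbers of trace $-1$ in all even degrees from $8$ on. Trace $-2$ first occurs in degree $20$ \cite{MS04} and occurs in all even degrees from $24$ on \cite{MY}, while trace $-3$ occurs in all even degrees from $34$ on \cite{CY}. McKee and Smyth \cite{MS05} proved that every integer is the trace of some Salem number. Hence
\[
D(T)=\min\{\deg\tau:\ \tau\text{ is a Salem number with }\tr(\tau)\le -T\}
\]
is finite for every positive integer $T$. Their bound for it is doubly exponential, because of the cost of excluding cyclotomic factors.

Roy and Yatsyna \cite[Theorem 1.1]{RY} recently showed that
\begin{equation}\label{eq:RY}
\frac{2T^2}{16\log(2T)+11}\le D(T)\le (2+o(1))\,T^2\log T .
\end{equation}
The left side is $(\frac18+o(1))T^2/\log T$, and \cite[Remark 6.7]{RY} states that $\frac18$ can be replaced by $\frac13$. As far as we know, these are the best bounds to date. We improve the upper bound by a factor of order $\log T$, and the lower bound by a constant factor.

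\begin{thm}\label{thm:main}
For all sufficiently large $T$,
\[
\Big(\frac12-o(1)\Big)\frac{T^2}{\log T}\le D(T)\le 10\,T^2 .
\]
\end{thm}

The polynomials behind the upper bound in \eqref{eq:RY} may have cyclotomic factors, so they do not give a prescribed trace or degree. For the exact trace $-T$ with $T\ge 5000$, \cite[Theorem 1.3]{RY} provides all even degrees beyond a doubly exponential threshold. Our polynomials are irreducible, and they lower that threshold to $10T^2$ for large $T$.

\begin{thm}\label{thm:all}
There is an absolute constant $N_0$ such that, for every even $N\ge N_0$ and every integer $t\ge-\sqrt{N/10}$, there is a Salem number of degree $N$ and trace $t$.
\end{thm}

This has the following consequence, which sharpens \cite[Corollary 1.2]{RY}.

\begin{coro}\label{coro:totpos}
For every sufficiently large $d$ and every integer $s\ge 2d-\sqrt{d/5}$, there is a totally positive algebraic integer of degree $d$ and trace $s$ with exactly one conjugate outside $(0,4)$.
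\end{coro}

Without the last condition, much smaller traces are possible, by the work of Smith \cite{Smi}.

We expect that $D(T)$ has exact order $T^2$. We do not prove this: for arbitrary Salem numbers, a factor $\log T$ remains between the two sides of Theorem~\ref{thm:main}. We do prove the matching lower bound for the polynomials of the McKee--Smyth construction, which is recalled in Section~\ref{sec:inter}.

\begin{thm}\label{thm:opt}
Let $A,B\in\Z[z]$ satisfy the circular interlacing condition, with $B$ monic. If a Salem number of trace at most $-T$ is a root of $F=(z^2-1)B-zA$, then $\deg F\ge(\frac14-o(1))T^2$ as $T\to\infty$.
\end{thm}

\subsection{Outline of the proofs}

Section~\ref{sec:inter} sets up the construction of \cite{MS05} for an arbitrary list of binomials $z^j\pm1$. Each binomial adds $\frac12$ to the trace, and each cyclotomic factor $\Phi_m$ of their least common multiple adds $\mu(m)$.

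In \cite{MS05,RY} all but one of the exponents $j$ are prime, and the sparsity of the primes causes the logarithm in the upper bound of \eqref{eq:RY}. In Section~\ref{sec:B} we use instead the binomials $z^j+\mu(j)$ for a set of odd squarefree $j$ of positive density. Each brings a new factor of trace $-1$. Factors of trace $+1$ come only from proper divisors of the exponents, and we choose the set so that there are few of these.

In Section~\ref{sec:cyc} we exclude all cyclotomic factors by repeating $z-1$ and $z+1$ in the list. The copies of $z-1$ create a pole strong enough to rule out $\Phi_m$ for every large $m$, and each small $m$ forbids at most one choice for the number of copies of $z+1$. One further binomial adjusts the degree. Section~\ref{sec:upper} then proves Theorem~\ref{thm:all}.

Section~\ref{sec:lower} contains the lower bound. As in \cite{RY}, the discriminant bounds a weighted sum of squares of the power sums of the conjugates on the circle. Using resultants with cyclotomic polynomials, we show that the first power sum can account for only about half of this bound. Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}.

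\subsection{Notation}

We write $\mu$ for the M\"obius function, $\varphi$ for Euler's function and $\Phi_m$ for the $m$-th cyclotomic polynomial. The letters $p,q$ denote primes. The trace of a polynomial is the sum of its roots. Thus $\Phi_m$ has degree $\varphi(m)$ and trace $\mu(m)$.

If $j$ is odd and squarefree, then $\Phi_j$ and $\Phi_{2j}$ both have degree $\varphi(j)$, and their traces are opposite. We denote by $\Psi_j^-$ the one of trace $-1$ and by $\Psi_j^+$ the one of trace $+1$. For example, $\Psi_1^-=z+1$ and $\Psi_1^+=z-1$. Every $\Phi_m$ of non-zero trace is one of the $\Psi_j^{\pm}$. Constants implied by $O(\cdot)$ are absolute.

\subsection{Squarefree integers with small totient}

Let $\cR_p(Y)$ be the set of squarefree $k\ge1$ that have no prime factor $\le p$ and satisfy $\varphi(k)\le Y$. Put $\kappa_p=\prod_{q\le p}(1-1/q)$, so that
\[
\kappa_2=\tfrac12,\qquad \kappa_3=\tfrac13,\qquad \kappa_5=\tfrac4{15},\qquad \kappa_7=\tfrac8{35},\qquad \kappa_{11}=\tfrac{16}{77}.
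\]
We count these sets by a standard method (see \cite{Bat}).

\begin{lem}\label{lem:count}
For fixed $p$ and $Y\to\infty$,
\[
\#\cR_p(Y)\sim\kappa_pY,\qquad \sum_{k\in\cR_p(Y)}\varphi(k)\sim\tfrac12\kappa_pY^2 .
\]
\end{lem}

\begin{proof}
The Wiener--Ikehara theorem \cite[Section 8.3]{MV} states the following. If $a_n\ge0$, the series $\sum a_nn^{-s}$ converges for $\re s>1$, and its difference with $c/(s-1)$ extends continuously to $\re s\ge1$, then $\sum_{n\le Y}a_n=(c+o(1))Y$.

For $\sigma=\re s>1$, the sum of $\varphi(k)^{-s}$ over the squarefree $k$ with no prime factor $\le p$ is $\prod_{q>p}(1+(q-1)^{-s})=\zeta(s)G(s)$, where
\[
G(s)=\prod_{q\le p}(1-q^{-s})\prod_{q>p}\big(1+(q-1)^{-s}\big)(1-q^{-s}).
\]
Each factor of the last product is $1+O(|s|(q-1)^{-\sigma-1}+(q-1)^{-2\sigma})$ for $\sigma>0$, and equals $1$ at $s=1$. So $G$ is holomorphic for $\sigma>\frac12$ and $G(1)=\kappa_p$. This gives the first formula, and the second follows by partial summation.
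\end{proof}

\section{Circular interlacing and lists of binomials}\label{sec:inter}

Following \cite{MS05}, two non-constant coprime real polynomials $A,B$ satisfy the \emph{circular interlacing condition} if their leading coefficients are positive and their roots are simple, lie on the unit circle and alternate along it. McKee and Smyth obtain Salem numbers as roots of $(z^2-1)B-zA$, taking for $A/B$ half of a sum of quotients $(z^j+1)/(z^j-1)$. We also allow the reciprocals of these quotients, as well as repetitions.

By a \emph{binomial} we mean $E=z^j-\epsilon$ with $j\ge1$ and $\epsilon=\pm1$. Put
\[
h_E(z)=\frac{z^j+\epsilon}{z^j-\epsilon}=1+\frac{2\epsilon}{E},\qquad
c_E(x)=\begin{cases}\cot(\pi jx)&\text{if }\epsilon=1,\\ \cot\big(\pi(jx+\frac12)\big)&\text{if }\epsilon=-1.\end{cases}
\]
Then $h_E(e^{2\pi ix})=-i\,c_E(x)$ and $h_E(1/z)=-h_E(z)$. Given a list $\cE$ of $2a$ binomials, where $a$ is a positive integer, define
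\begin{equation}\label{eq:F}
B=\lcm(E:E\in\cE),\qquad A=\frac B2\sum_{E\in\cE}h_E,\qquad F=(z^2-1)B-zA .
\end{equation}
Here $B$ is taken monic, and sums over $\cE$ count repetitions. For real $x$ let
\begin{equation}\label{eq:f}
f(x)=4\sin(2\pi x)+\sum_{E\in\cE}c_E(x).
\end{equation}
The next lemma is essentially contained in \cite[Section 3]{MS05}. We include a direct proof.

\begin{lem}\label{lem:inter}
Suppose that $z-1$ and $z+1$ both occur in $\cE$. Then $F$ is a monic integer polynomial with
\[
\deg F=\deg B+2,\qquad \tr F=\tr B+a .
\]
If $f(1/m)\neq0$ for every $m\ge3$ with $\Phi_m\nmid B$, then $F$ is a Salem polynomial.
\end{lem}

\begin{proof}
Since $h_E=1\pm2/E$, the polynomial $A$ has integer coefficients, degree $\deg B$ and leading coefficient $a$. This gives the first assertion.

Let $R=F/(zB)=z-1/z-\frac12\sum_E h_E$, so that $R(e^{2\pi ix})=\frac i2f(x)$. The poles of $c_E$ are simple, have positive residues and correspond to the roots of $E$. They therefore cannot cancel in \eqref{eq:f}, and $R$ has a pole at every root of $B$. As these roots are simple, $F$ is coprime to $B$. Moreover $f$ runs from $+\infty$ to $-\infty$ between consecutive poles. Hence $F$ has at least $\deg B\ge2$ distinct roots on the unit circle.

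On $(1,\infty)$ every $h_E$ is positive, and $h_{z-1}\to+\infty$ as $z\to1^+$. So $R$ runs from $-\infty$ to $+\infty$ there and has a root $\tau>1$. Since $R(1/z)=-R(z)$, also $1/\tau$ is a root. We have now found all the roots of $F$.

The minimal polynomial $P$ of $1/\tau$ has a non-zero integer constant term. It thus has a root outside the unit circle, which must be $\tau$. By Kronecker's theorem, $F/P$ is a product of cyclotomic polynomials. If $\Phi_m\mid F$, then $\Phi_m\nmid B$, so $m\ge3$ and $f(1/m)=0$. The hypothesis excludes this, so $F=P$.
\end{proof}

\section{The polynomial \texorpdfstring{$B_{\cG}$}{B\_G} and its trace}\label{sec:B}

For a finite set $\cG$ of odd squarefree positive integers, let
\[
B_{\cG}=\lcm\big(z^2-1,\ z^j+\mu(j)\ :\ j\in\cG\big).
\]
In view of Lemma~\ref{lem:inter}, we want $\tr B_{\cG}+\frac12\#\cG$ to be very negative while $\deg B_{\cG}$ stays small.

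\subsection{The choice of exponents}

For $Y\ge4$ put
\begin{align*}
\cG(Y)&=3\cR_3(Y)\cup5\cR_5(Y)\cup7\cR_7(Y)\cup11\cR_{11}(Y)\cup\cR_{11}(12Y),\\
\cH(Y)&=\cR_3(Y)\cup3\cR_3(Y/4),
\end{align*}
where $p\cR=\{pk:k\in\cR\}$. Both sets consist of odd squarefree integers and contain $1$. Both unions are disjoint, as one sees from the least prime factor.

\begin{lem}\label{lem:div}
We have $\cH(Y)\subseteq\cG(Y)$. If $j\in\cG(Y)$, $k\mid j$ and $k\ne j$, then $k\in\cH(Y)$.
\end{lem}

\begin{proof}
Every odd squarefree $k$ with $\varphi(k)\le Y$ lies in $\cG(Y)$, which gives the inclusion.

If $j\in p\cR_p(Y)$, then $\varphi(j)\le(p-1)Y$ and $\varphi(j/k)\ge p-1$. If $j\in\cR_{11}(12Y)$, then $\varphi(j)\le12Y$ and $\varphi(j/k)\ge12$. In both cases $\varphi(k)=\varphi(j)/\varphi(j/k)\le Y$. So $k\in\cR_3(Y)$ unless $3\mid k$.

If $3\mid k$, then $j\in3\cR_3(Y)$ and $j/k$ has a prime factor $\ge5$. Hence $\varphi(k)\le2Y/4$, that is, $\varphi(k/3)\le Y/4$. So $k\in3\cR_3(Y/4)$.
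\end{proof}

\subsection{Degree and trace}

\begin{prop}\label{prop:B}
Let $\cG=\cG(Y)$. For all sufficiently large $Y$,
\[
\deg B_{\cG}\le17.75\,Y^2,\qquad \tr B_{\cG}+\tfrac12\#\cG\le-1.345\,Y,\qquad \max\cG\le Y^{3/2}.
\]
\end{prop}

\begin{proof}
Write $\cH=\cH(Y)$. For odd $j$ we have $z^j-1=\prod_{k\mid j}\Phi_k$ and $z^j+1=\prod_{k\mid j}\Phi_{2k}$. So, for $j\in\cG$, the binomial $z^j+\mu(j)$ is the product of $\Psi_j^-$ and of one factor $\Psi_k^{\pm}$ for each divisor $k<j$. By Lemma~\ref{lem:div}, $B_{\cG}$ is the product of all $\Psi_j^-$ with $j\in\cG$ and of some $\Psi_k^+$ with $k\in\cH$. Therefore
\begin{equation}\label{eq:degtr}
\deg B_{\cG}\le\sum_{j\in\cG}\varphi(j)+\sum_{k\in\cH}\varphi(k),\qquad \tr B_{\cG}\le\#\cH-\#\cG .
\end{equation}
Lemma~\ref{lem:count} gives
\begin{align*}
\#\cG&\sim(\kappa_3+\kappa_5+\kappa_7+\kappa_{11}+12\kappa_{11})Y=\tfrac{1359}{385}Y,\\
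\sum_{j\in\cG}\varphi(j)&\sim\tfrac12(2\kappa_3+4\kappa_5+6\kappa_7+10\kappa_{11}+144\kappa_{11})Y^2=\tfrac{1843}{105}Y^2,\\
\#\cH&\sim\kappa_3(1+\tfrac14)Y=\tfrac5{12}Y,\\
\sum_{k\in\cH}\varphi(k)&\sim\tfrac12\kappa_3(1+\tfrac2{16})Y^2=\tfrac3{16}Y^2 .
\end{align*}
The first two claims follow from \eqref{eq:degtr}, because
\[
\tfrac{1843}{105}+\tfrac3{16}=17.739\ldots,\qquad \tfrac{1359}{770}-\tfrac5{12}=1.348\ldots.
\]
Finally, $\varphi(j)\ge j^{3/4}$ for all large $j$. So if $Y$ is large and $j>Y^{3/2}$, then $\varphi(j)>Y^{9/8}>12Y$ and $j\notin\cG$.
\end{proof}

\section{Excluding cyclotomic factors}\label{sec:cyc}

In this section $X$ exceeds a suitable absolute constant, and $\cG$ is any set of odd squarefree integers in $[1,X]$.

\subsection{A cotangent sum}

\begin{lem}\label{lem:cot}
Let $M\ge1$ and $m\ge3$ be integers with $\Phi_m\nmid(z^M+1)B_{\cG}$, and put
\[
V_m=4\sin\frac{2\pi}m+c_{z^M+1}\Big(\frac1m\Big)+\sum_{j\in\cG}c_{z^j+\mu(j)}\Big(\frac1m\Big).
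\]
Then $|V_m|\le3(X+m)\log X$.
\end{lem}

\begin{proof}
For $E=z^j-\epsilon$ we have $c_E(1/m)=\cot(\pi r/(2m))$, where $r=2j$ if $\epsilon=1$ and $r=2j+m$ if $\epsilon=-1$. Let $\ell$ be the distance from $r$ to $2m\Z$. If $\Phi_m\nmid E$, then $\ell$ is a positive integer and $|c_E(1/m)|\le2m/(\pi\ell)$.

Cover the integers in $[1,X]$ by at most $X/m+1$ blocks of $m$ consecutive integers. Divide $\cG$ into classes according to the block of $j$ and the sign of $\mu(j)$. Within one class the numbers $r$ are distinct modulo $2m$, so each value of $\ell$ occurs at most twice. A class has at most $X$ elements, so it contributes at most $\frac{4m}\pi(1+\log X)$ in absolute value. Hence
\[
|V_m|\le4+\frac{2m}\pi+\frac8\pi(X+m)(1+\log X).
\]
Since $8/\pi<3$, the lemma follows for large $X$.
\end{proof}

\subsection{An irreducible member of the family}

\begin{prop}\label{prop:irr}
Let $N$ be an even integer and $t$ an integer such that
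\[
N\ge\deg B_{\cG}+4,\qquad t\ge\tr B_{\cG}+\tfrac12\#\cG+10\sqrt X\log X .
\]
Then there is a Salem number of degree $N$ and trace $t$.
\end{prop}

\begin{proof}
Put
\[
M=N-2-\deg B_{\cG},\qquad L=2(t-\tr B_{\cG})-\#\cG-1 .
\]
The polynomial $B_{\cG}$ is the product of $z^2-1$ and of some $\Phi_m$ with $m\ge3$, so its degree is even. Thus $M\ge2$ is even. Also $L\ge20\sqrt X\log X-1$. For each integer $b$ with $1\le b\le\sqrt X$, let the list $\cE_b$ consist of
\begin{itemize}
\item the binomials $z^j+\mu(j)$ for $j\in\cG$;
\item the binomial $z^M+1$;
\item $b$ further copies of $z+1$ and $L-b$ copies of $z-1$.
\end{itemize}
Its length is $2a$ with $a=t-\tr B_{\cG}$. Let $F_b$ and $f_b$ be given by \eqref{eq:F} and \eqref{eq:f}.

Every root of $z^M+1$ has order divisible by $4$, and no root of $B_{\cG}$ does. So the least common multiple of $\cE_b$ is $B=(z^M+1)B_{\cG}$ for every $b$, and $\tr B=\tr B_{\cG}$. By Lemma~\ref{lem:inter}, $F_b$ has degree $N$ and trace $t$. It remains to find $b$ such that
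\begin{equation}\label{eq:fb}
f_b\Big(\frac1m\Big)=(L-b)\cot\frac\pi m-b\tan\frac\pi m+V_m
\end{equation}
is non-zero for all $m\ge3$ with $\Phi_m\nmid B$.

Suppose first that $m>\sqrt X\ge4$. Then $\cot(\pi/m)\ge m/4$ and $b\tan(\pi/m)\le m$, and also $X+m\le m(\sqrt X+1)$. By Lemma~\ref{lem:cot},
\[
\frac1m\,f_b\Big(\frac1m\Big)\ge\frac{L-\sqrt X}4-1-3(\sqrt X+1)\log X .
\]
For large $X$ this is positive, whatever the value of $b$.

Suppose next that $3\le m\le\sqrt X$. Then \eqref{eq:fb} is a strictly decreasing function of $b$, so it vanishes for at most one $b$. There are at most $\lfloor\sqrt X\rfloor-2$ such $m$, and $\lfloor\sqrt X\rfloor$ choices of $b$. Hence some $b$ works for all $m$, and $F_b$ is then a Salem polynomial by Lemma~\ref{lem:inter}.
\end{proof}

\section{Salem numbers of prescribed degree and trace}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
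Let $N$ be even and large. Put $Y=\sqrt{N/17.8}$, $X=Y^{3/2}$ and $\cG=\cG(Y)$. By Proposition~\ref{prop:B}, we have $\cG\subseteq[1,X]$ and
\[
\deg B_{\cG}+4\le17.75\,Y^2+4\le N .
\]
Since $\sqrt X\log X=o(Y)$ and $1.34^2=1.7956>1.78$, the same proposition gives
\[
\tr B_{\cG}+\tfrac12\#\cG+10\sqrt X\log X\le-1.34\,Y<-\sqrt{N/10}.
\]
So Proposition~\ref{prop:irr} applies to every integer $t\ge-\sqrt{N/10}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:totpos}]
Theorem~\ref{thm:all} provides a Salem number $\tau$ of degree $2d$ and trace $s-2d$. The algebraic integer $\tau+1/\tau+2>4$ has degree $d$ and trace $s$. Its other conjugates are the numbers $w+\overline w+2\in(0,4)$, where $w$ is a conjugate of $\tau$ on the unit circle.
\end{proof}

\begin{rem}
The set $\cG(Y)$ was chosen to keep the count short. We make no claim that the constant $10$ is optimal.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lower}

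The lower bound comes from the following inequality.

\begin{prop}\label{prop:lower}
If $\tau$ is a Salem number of degree $N$ and trace $-T<0$, then
\begin{equation}\label{eq:lower}
T+\tau\le\sqrt{N\log(\tau\sqrt N)}+O(\sqrt N).
\end{equation}
In particular, $T\le\sqrt{N\log N}+O(\sqrt N)$.
\end{prop}

Bounds of this shape were derived from the discriminant by Pritsker \cite{Pri} and, for Salem numbers, in \cite[Proposition 6.3]{RY}. Resultants with auxiliary polynomials were brought to trace problems by Smyth \cite{Smy84}, and Orloski, Talebizadeh Sardari and Smith \cite{OSS} combined the two kinds of constraint. Here the auxiliary polynomials are the $\Psi_j^-$ with $j\le\sqrt N$. They carry the weights $1/\varphi(j)$ familiar from Selberg's sieve, and each is smoothed at its own scale.

\subsection{Energy estimates}

Let $\cU,\cV$ be finite subsets of the unit circle that are stable under complex conjugation. The power sums $s_k(\cU)=\sum_{u\in\cU}u^k$ are then real. For $\delta>0$ put
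\[
I_\delta(\cU,\cV)=\sum_{k\ge1}\frac{e^{-k\delta}}k\,s_k(\cU)s_k(\cV)=-\sum_{u\in\cU}\sum_{v\in\cV}\log|1-e^{-\delta}u\overline v| .
\]
The second equality comes from the power series of the logarithm. We need a version of \cite[Lemma 6.6]{RY} for two sets.

\begin{lem}\label{lem:smooth}
We have
\[
I_\delta(\cU,\cV)\le\frac\delta2\,\#\cU\,\#\cV+\#(\cU\cap\cV)\log\frac1\delta-\sum_{\substack{u\in\cU,\ v\in\cV\\ u\ne v}}\log|u-v| .
\]
\end{lem}

\begin{proof}
For $u\ne v$ use
\[
|1-e^{-\delta}u\overline v|^2=(1-e^{-\delta})^2+e^{-\delta}|u-v|^2\ge e^{-\delta}|u-v|^2 .
\]
For $u=v$ use $1-e^{-\delta}=2e^{-\delta/2}\sinh(\delta/2)\ge\delta e^{-\delta/2}$.
\end{proof}

Let $\tau$ be a Salem number of degree $N$ with minimal polynomial $P$, and let $\cW$ be the set of its $N-2$ conjugates on the unit circle. For odd squarefree $j$, let $\cZ_j$ be the set of roots of $\Psi_j^-$.

\begin{lem}\label{lem:energy}
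For $0<\delta\le1$ and distinct odd squarefree $j,j'$,
\begin{align}
I_\delta(\cW,\cW)&\le\tfrac\delta2N^2+N\log\tfrac1\delta+2N\log(4\tau)-\log|\disc P|,\label{eq:WW}\\
I_\delta(\cW,\cZ_j)&\le\varphi(j)\big(\tfrac\delta2N+\log(4\tau)\big),\label{eq:WZ}\\
I_\delta(\cZ_j,\cZ_{j'})&\le\tfrac\delta2\varphi(j)\varphi(j'),\label{eq:ZZ'}\\
I_\delta(\cZ_j,\cZ_j)&\le\tfrac\delta2\varphi(j)^2+\varphi(j)\Big(\log\frac1{j\delta}+\sum_{p\mid j}\frac{\log p}{p-1}\Big).\label{eq:ZZ}
\end{align}
\end{lem}

\begin{proof}
In each case we apply Lemma~\ref{lem:smooth} and estimate its last sum. For $|u|=1$ we have $|(u-\tau)(u-1/\tau)|\le4\tau$, and also $\tau-1/\tau\le4\tau$. Hence
\[
|\disc P|\le(4\tau)^{2N}\prod_{\substack{u,v\in\cW\\u\ne v}}|u-v|,
\]
which gives \eqref{eq:WW}. The resultant of $P$ and $\Psi_j^-$ is a non-zero integer, so
\[
1\le(4\tau)^{\varphi(j)}\prod_{u\in\cW}\prod_{v\in\cZ_j}|u-v|,
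\]
which gives \eqref{eq:WZ}. The resultant of $\Psi_j^-$ and $\Psi_{j'}^-$ is also a non-zero integer, which gives \eqref{eq:ZZ'}. Finally, the roots of $\Phi_{2j}$ are the negatives of those of $\Phi_j$. So \eqref{eq:ZZ} follows from the formula
\[
|\disc\Phi_j|=j^{\varphi(j)}\prod_{p\mid j}p^{-\varphi(j)/(p-1)}
\]
of \cite[Proposition 2.7]{Was}.
\end{proof}

\subsection{Bounding the first power sum}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $S=-s_1(\cW)=T+\tau+1/\tau$. Then $\tau<S\le N$, so we may assume that $N$ is large. Let $X=\sqrt N$, let $\cJ$ be the set of odd squarefree $j\le X$, and put
\[
\delta_j=\frac1{jX}\quad(j\in\cJ),\qquad U=\sum_{j\in\cJ}\frac1{\varphi(j)} .
\]
For squarefree $j$, the number $1/\varphi(j)$ is the sum of $1/m$ over all $m$ with the same prime factors as $j$. Therefore
\begin{equation}\label{eq:U}
U\ge\sum_{\substack{m\le X\\ m\text{ odd}}}\frac1m\ge\frac12\log X .
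\end{equation}
We also have
\begin{equation}\label{eq:delta}
\delta_j\ge\frac1N,\qquad \sum_{j\in\cJ}\delta_j\le\frac{1+\log X}X\le1 .
\end{equation}

Define real square-summable sequences $x=(x_k)_{k\ge1}$ and $y=(y_k)_{k\ge1}$ by
\[
x_k=\frac{e^{-k/N}s_k(\cW)}{\sqrt k},\qquad y_k=\sum_{j\in\cJ}\frac{e^{-k\delta_j}s_k(\cZ_j)}{\varphi(j)\sqrt k}.
\]
Since $s_1(\cZ_j)=-1$ for every $j$, and $e^{-u}\ge1-u$, we have
\begin{equation}\label{eq:first}
-x_1\ge S-1,\qquad -y_1\ge U-1 .
\end{equation}

We now estimate the three inner products. From \eqref{eq:WW} and $|\disc P|\ge1$,
\begin{equation}\label{eq:xx}
\|x\|^2=I_{2/N}(\cW,\cW)\le N\log(N\tau^2)+O(N).
\end{equation}
From \eqref{eq:WZ}, \eqref{eq:U}, \eqref{eq:delta} and $\tau<N$,
\begin{equation}\label{eq:xy}
\langle x,y\rangle=\sum_{j\in\cJ}\frac{I_{\delta_j+1/N}(\cW,\cZ_j)}{\varphi(j)}\le\sum_{j\in\cJ}\big(N\delta_j+\log(4\tau)\big)=O(XU).
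\end{equation}
From \eqref{eq:ZZ'} and \eqref{eq:ZZ},
\begin{align*}
\|y\|^2&=\sum_{j,j'\in\cJ}\frac{I_{\delta_j+\delta_{j'}}(\cZ_j,\cZ_{j'})}{\varphi(j)\varphi(j')}\\
&\le\#\cJ\sum_{j\in\cJ}\delta_j+U\log\frac X2+\sum_{j\in\cJ}\frac1{\varphi(j)}\sum_{p\mid j}\frac{\log p}{p-1}.
\end{align*}
The first term on the right is at most $1+\log X$. The last is at most $U\sum_p(p-1)^{-2}\log p$, as one sees by writing $j=pk$ with $k\in\cJ$. Since $\log X\le2U$ by \eqref{eq:U}, we obtain $\|y\|^2\le2U^2+O(U)$. With \eqref{eq:first} this gives
\begin{equation}\label{eq:ytail}
\Big(\sum_{k\ge2}y_k^2\Big)^{1/2}\le U+O(1).
\end{equation}

Let $\eta=(\sum_{k\ge2}x_k^2)^{1/2}$. By \eqref{eq:first}, \eqref{eq:xy}, \eqref{eq:ytail} and the Cauchy--Schwarz inequality,
\[
|x_1|(U-1)\le x_1y_1=\langle x,y\rangle-\sum_{k\ge2}x_ky_k\le\eta\big(U+O(1)\big)+O(XU).
\]
Here $\eta=O(\sqrt{N\log N})$ by \eqref{eq:xx}, and $U\ge\frac14\log N$. Dividing by $U-1$, we find $|x_1|\le\eta+O(\sqrt N)$. Hence
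\[
2|x_1|\le|x_1|+\eta+O(\sqrt N)\le\sqrt2\,\|x\|+O(\sqrt N).
\]
Together with \eqref{eq:first} and \eqref{eq:xx}, this proves \eqref{eq:lower}.

As $\tau<N$, inequality \eqref{eq:lower} shows that $\tau=O(\sqrt{N\log N})$. So $\log(\tau\sqrt N)\le\log N+O(\log\log N)$. Substituting this in \eqref{eq:lower} gives the last assertion.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $T$, Theorem~\ref{thm:all} with $N=10T^2$ and $t=-T$ gives $D(T)\le10T^2$.

Now let $N=D(T)$. Then $T\le N\le10T^2$, so Proposition~\ref{prop:lower} yields
\[
T^2\le(1+o(1))N\log N\le(2+o(1))N\log T .
\]
This is the lower bound.
\end{proof}

\begin{rem}
Keeping the discriminant in \eqref{eq:WW} and using only $x_1^2\le\|x\|^2$ gives
\[
T^2\le N\log(N\tau^2)-\log|\disc P|+O(N).
\]
So any sequence of Salem numbers of trace $-T$ and degree $N=o(T^2)$ must have $|\disc P|^{1/N}=o(N\tau^2)$. We are not able to exclude such a sequence.
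\end{rem}

\section{Optimality within the interlacing construction}\label{sec:opt}

Theorem~\ref{thm:opt} rests on the fact that squarefree products of cyclotomic polynomials obey a trace bound with no logarithm.

\begin{lem}\label{lem:cyctrace}
If $C$ is a product of distinct cyclotomic polynomials and $\deg C\le N$, then $|\tr C|\le(1+o(1))\sqrt N$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $k=|\tr C|$. Then $C$ has at least $k$ factors $\Psi_j^+$ or at least $k$ factors $\Psi_j^-$. Arrange the odd squarefree $j$ so that $\varphi(j)$ is non-decreasing. By Lemma~\ref{lem:count} with $p=2$, the $i$-th value of $\varphi(j)$ is $(2+o(1))i$. Summing over $i\le k$ gives $N\ge(1+o(1))k^2$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Interlacing gives $\deg A=\deg B=n$, say, so $\deg F=n+2$. One of $A,B$ vanishes at $1$. Otherwise the two roots of $AB$ nearest to $1$ would be complex conjugates, and hence adjacent roots of the same polynomial. By coprimality, exactly one of $A,B$ vanishes at $1$.

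A real polynomial $Q$ of degree $n$ whose roots are simple and lie on the unit circle satisfies $z^nQ(1/z)=\pm Q(z)$, with the minus sign exactly when $Q(1)=0$. So $A/B$ changes sign under $z\mapsto1/z$, and $iA/B$ is real on the circle.

On each arc between consecutive roots of $B$, the function $iA/B$ changes sign exactly once. It therefore tends to infinities of opposite signs at the two ends. The same holds for the real function $F/(izB)=(z-1/z)/i+iA/B$. Hence $F$ has $n$ distinct roots on the circle, and its two other roots are the given Salem number $\tau$ and $1/\tau$.

By Kronecker's theorem, $F=PC$, where $P$ is the minimal polynomial of $\tau$ and $C$ is a product of distinct cyclotomic polynomials. The polynomial $B$ is such a product too. If $a>0$ is the leading coefficient of $A$, then $\tr(\tau)+\tr C=\tr F=\tr B+a$. Since $\deg F\ge\deg\tau\ge T\to\infty$, Lemma~\ref{lem:cyctrace} gives
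\[
T\le-\tr(\tau)\le|\tr B|+|\tr C|\le(2+o(1))\sqrt{\deg F}.\qedhere
\]
\end{proof}

\begin{thebibliography}{Smy15}

\bibitem[Bat72]{Bat} P.~T. Bateman, \emph{The distribution of values of the Euler function}, Acta Arith. \textbf{21} (1972), 329--345.

\bibitem[CY24]{CY} G.~Cherubini and P.~Yatsyna, \emph{There are Salem numbers with trace $-3$ and every degree at least $34$}, Exp. Math. (2024), doi:10.1080/10586458.2024.2337223.

\bibitem[MS04]{MS04} J.~McKee and C.~Smyth, \emph{Salem numbers of trace $-2$ and traces of totally positive algebraic integers}, Algorithmic Number Theory, Lecture Notes in Comput. Sci. \textbf{3076}, Springer, 2004, 327--337.

\bibitem[MS05]{MS05} J.~McKee and C.~Smyth, \emph{There are Salem numbers of every trace}, Bull. London Math. Soc. \textbf{37} (2005), 25--36.

\bibitem[MY16]{MY} J.~McKee and P.~Yatsyna, \emph{Salem numbers of trace $-2$, and a conjecture of Estes and Guralnick}, J. Number Theory \textbf{160} (2016), 409--417.

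\bibitem[MV07]{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem[OSS24]{OSS} B.~J. Orloski, N.~Talebizadeh Sardari and A.~Smith, \emph{New lower bounds for the Schur--Siegel--Smyth trace problem}, arXiv:2401.03252.

\bibitem[Pri11]{Pri} I.~E. Pritsker, \emph{Distribution of algebraic numbers}, J. Reine Angew. Math. \textbf{657} (2011), 57--80.

\bibitem[RY26]{RY} S.~Roy and P.~Yatsyna, \emph{The minimal degree of Salem numbers with negative trace}, arXiv:2608.00778.

\bibitem[Smi24]{Smi} A.~Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. (2) \textbf{200} (2024), 71--122.

\bibitem[Smy84]{Smy84} C.~J. Smyth, \emph{The mean values of totally real algebraic integers}, Math. Comp. \textbf{42} (1984), 663--681.

\bibitem[Smy00]{Smy00} C.~J. Smyth, \emph{Salem numbers of negative trace}, Math. Comp. \textbf{69} (2000), 827--838.

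\bibitem[Smy15]{Smy15} C.~J. Smyth, \emph{Seventy years of Salem numbers}, Bull. London Math. Soc. \textbf{47} (2015), 379--395.

\bibitem[Was97]{Was} L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
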